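\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{mathtools}
\allowdisplaybreaks

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Past}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\db}{\bar{\mathsf{d}}}
\newcommand{\uu}{\mathsf{u}}

\title{Radiative degrees of freedom and curvature perturbations from a single past light-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The known light-cone expressions for the curvature perturbation and for the $E$- and $B$-modes of the tensor perturbations contain inverse spatial Laplacians, so they require the metric on entire constant-time slices. We show that, for solutions of the linearized Einstein equations without anisotropic stress, the tensor modes follow from gauge invariant data on \emph{one} past light-cone through a finite chain of explicit line-of-sight integrals. For irrotational flows, so does the comoving curvature perturbation. The formulas hold for any spatial curvature, expansion history and equation of state. For each multipole $\ell\ge2$ they contain six integration constants, or four if the flow is irrotational. We prove that none of these can be removed, since each choice is realized by a solution that vanishes identically in the causal past of the observer. A single cone therefore carries as much information on the tensor modes as its whole interior. In a flat Universe it fixes the curvature perturbation exactly up to a static harmonic function.}

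\keywords{cosmological perturbation theory, geodesic light-cone gauge, gravitational waves}

\begin{document}
\maketitle

\section{Introduction}

In the Geodesic Light-Cone (GLC) coordinates \cite{GMNV}, the light rays that reach an observer are coordinate lines, and observables such as the redshift and the Jacobi map have closed expressions \cite{GMNV,Jacobi}. The dynamics is much less transparent. Already at linear order, the Einstein equations in these coordinates mix the modes that standard perturbation theory keeps apart \cite{Mitsou}.

A perturbation theory adapted to the light-cone was set up in \cite{FMMS}. Within it, Fanizza, Marozzi and Medeiros \cite{FMM} obtained the comoving curvature perturbation $\mathcal R$, found in the GLC gauge also by Fr\"ob and Lima \cite{FL}, and the electric and magnetic tensor modes $h^{\mathbf E}$ and $h^{\mathbf B}$, on a spatially flat background. The framework has since been combined with the $\delta N$ formalism \cite{deltaN} and extended to second order \cite{Bechaz}. However, the formulas of \cite{FMM,FL} contain inverse powers of the spatial Laplacian. To evaluate them at one point of the cone, one needs the perturbations on the whole constant-time slice through that point, including the part that the observer cannot see. It remains to be understood how much of $\mathcal R$, $h^{\mathbf E}$ and $h^{\mathbf B}$ the cone itself determines, and how to compute it.

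Here we answer both questions at linear order, for perfect-fluid matter and any spatial curvature. We give $h^{\mathbf E}$ and $h^{\mathbf B}$ as line-of-sight integrals of data on one cone, up to four and two constants per multipole respectively. For irrotational flows the formulas shorten, two of the constants are fixed, and $\mathcal R$ is obtained too. We then prove that the remaining constants cannot be determined even from complete knowledge of the causal past. Unlike \cite{FMM}, we use the field equations, and we show that some input of this kind is unavoidable.

Several ingredients come from earlier work. We use the Regge-Wheeler (RW) variables \cite{RW} in the covariant form of \cite{GS,GMG}. On Friedmann-Lema\^itre-Robertson-Walker (FLRW) backgrounds they were studied by Clarkson, Clifton and February \cite{CCF}, who related them to the Scalar-Vector-Tensor (SVT) modes and identified purely tensorial combinations. Their field equations were treated in \cite{KM} and reduced to master wave equations by Rostworowski \cite{Rost}. Other ways to avoid spatial non-locality are the differentiated variables of \cite{CO} and the recent exterior multipoles of Comp\`ere and Hoque \cite{CH}. None of these works reconstructs the SVT modes from data on a null cone. Conversely, the hierarchical integration of the Einstein equations along null cones goes back to Bondi and Sachs \cite{Bondi,Sachs}. It underlies the observational cosmology of Ellis et al.\ \cite{Ellis}, whose spherical perturbations were solved in \cite{ARS}, and it was recently developed for general observers in \cite{Barbosa}. That approach yields the metric, but does not separate it into SVT modes. Finally, in flat space our undetermined solutions are mixed adiabatic modes of the kind studied in \cite{Weinberg,HHK,PJ}. What we add is the explicit single-cone inversion, together with the proof that a finite family of such modes is exactly what it misses.

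Sect.~\ref{sec:setup} fixes the notation and introduces the gauge invariant data. In Sect.~\ref{sec:einstein} we integrate the Einstein equations along the cone, and in Sect.~\ref{sec:EB} we reconstruct $h^{\mathbf E}$, $h^{\mathbf B}$ and $\mathcal R$. Sect.~\ref{sec:sharp} shows that the result is optimal, and Sect.~\ref{sec:SC} contains our conclusions. Appendix~\ref{app:GT} verifies gauge invariance, Appendix~\ref{app:TE} derives the transport equations, and Appendix~\ref{app:SVT} works out the multipoles of the SVT modes and compares them with \cite{Rost}.

\section{Standard and light-cone perturbations}
\label{sec:setup}

\subsection{Standard perturbation theory}

The background metric is
\begin{equation}
\bar g=a^2(\eta)\left(-d\eta^2+\bar\gamma_{ij}dx^idx^j\right),\qquad
\bar\gamma_{ij}dx^idx^j=dr^2+S^2(r)\,\bar q_{ab}d\theta^ad\theta^b\,,
\end{equation}
where $\bar q_{ab}$ is the unit sphere metric and $\bar\gamma_{ij}$ has constant curvature $K$. With $C\equiv\pa_rS$, we have $S(0)=0$, $\pa_rC=-KS$ and $C^2+KS^2=1$. A prime denotes $\pa_\eta$ at fixed $r$, $\Hc\equiv a'/a$, and
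\begin{equation}
\varpi\equiv4\pi Ga^2(\rho+p)=\Hc^2-\Hc'+K\,.
\end{equation}
A cosmological constant can be included in $\rho$ and $p$. The observer sits at $r=0$, $\eta=\eta_o$. We fix any depth $r_*$, with $r_*<\pi/\sqrt K$ if $K>0$, such that $a$ is smooth and positive for $\eta_*\equiv\eta_o-r_*\le\eta\le\eta_o$. The cone and the causal past are then
\begin{equation}
\Cone=\{\eta=\eta_o-r,\ r\le r_*\}\,,\qquad \Past=\{\eta_*\le\eta\le\eta_o-r\}\,.
\end{equation}

We assume $T_{\mu\nu}=(\rho+p)\uu_\mu\uu_\nu+p\,g_{\mu\nu}$ through first order. No relation between $\delta p$ and $\delta\rho$ is imposed until Sect.~\ref{sec:sharp}, so a minimally coupled scalar field is included. We write $\delta g_{\mu\nu}=a^2f_{\mu\nu}$. In the Poisson gauge,
\begin{equation}
f_{\eta\eta}=-2\Psi\,,\quad f_{\eta i}=B_i\,,\quad f_{ij}=-2\Psi\bar\gamma_{ij}+2h_{ij}\,,\quad \uu_i=a\left(\pa_iJ_S+J^V_i\right),
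\label{eq:poisson}
\end{equation}
where $B_i$ and $J^V_i$ are transverse and $h_{ij}$ is transverse and traceless (TT). The Einstein equations read \cite{KS}
\begin{align}
&\Psi'+\Hc\Psi=-\varpi J_S\,,\qquad(\Delta+3K)\Psi=4\pi Ga^2(\delta\rho+\rho'J_S)\,,\nonumber\\
&\Psi''+3\Hc\Psi'+(2\Hc'+\Hc^2-K)\Psi=4\pi Ga^2\delta p\,,\nonumber\\
&(a^2B_i)'=0\,,\qquad(\Delta+2K)B_i=4\varpi J^V_i\,,\nonumber\\
&h_{ij}''+2\Hc h_{ij}'=(\Delta-2K)h_{ij}\,,
\label{eq:SVT}
\end{align}
and $\mathcal R=\Psi-\Hc J_S$. By a \emph{solution} we mean any gauge transform of a smooth solution of Eqs.~\eqref{eq:poisson} and \eqref{eq:SVT}. The gauge transformation may be singular at $r=0$, as happens for the GLC gauge. A solution is \emph{irrotational} if $B_i=J^V_i=0$.

\subsection{Light-cone perturbations}

The light-cone coordinates are given by $d\tau=a\,d\eta$ and $w=\eta+r$. We use the Scalar-PseudoScalar (SPS) variables of \cite{FMMS,FMM}, with $r$ replaced by $S$:
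\begin{gather}
f_{\tau\tau}=L\,,\qquad f_{\tau w}=M\,,\qquad f_{ww}=N\,,\nonumber\\
f_{\tau a}=S^2(D_av+\widetilde D_a\hat v)\,,\qquad f_{wa}=S^2(D_au+\widetilde D_a\hat u)\,,\nonumber\\
f_{ab}=2S^2(\bar q_{ab}\nu+D_{ab}\mu+\widetilde D_{ab}\hat\mu)\,,\qquad \uu_a=a(D_aJ+\widetilde D_a\hat J)\,.
\end{gather}
Here $D_a$ is the derivative on the unit sphere, $\widetilde D_a=\epsilon_a{}^bD_b$, $D_{ab}=D_{(a}D_{b)}-\frac12\bar q_{ab}D^2$ and $\widetilde D_{ab}=D_{(a}\widetilde D_{b)}$. The GLC gauge has $L=v=\hat v=0$ and $N=-2aM$.

We work with one multipole $Y_{\ell m}$ at a time, with $\ell\ge2$, and leave the harmonic implicit. We set
\begin{gather}
\lambda\equiv\ell(\ell+1)\,,\qquad\lambda_2\equiv\lambda-2\,,\qquad \A\equiv\pa_r^2-\frac{\lambda}{S^2}\,,\qquad R\equiv aS\,,\nonumber\\
\dd\equiv\pa_r-\pa_\eta=-a\,\pa_\tau\,,\qquad\db\equiv\pa_r+\pa_\eta\,,\qquad
\Theta\equiv\frac CS-\Hc\,,\qquad\bar\Theta\equiv\frac CS+\Hc\,,
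\end{gather}
so that $\Theta=\dd\ln R$, $\bar\Theta=\db\ln R$ and $\pa_w=\pa_r$. The vector $\dd$ is tangent to the cone, and on $\Cone$ it is the total derivative with respect to $r$. Unless otherwise stated, integrals run along $\Cone$, with every factor in the integrand evaluated at $\eta=\eta_o-r$.

\subsection{Tensor modes in the SPS language}

Let a subscript $T$ denote the SPS variables of $f_{ij}=2h_{ij}$. As shown in Appendix~\ref{app:SVT}, they are all determined by two potentials,
\begin{equation}
Z\equiv\frac{S^3N_T}{\lambda}\,,\qquad\hat Z\equiv S^3\hat u_T\,.
\end{equation}
These are \emph{regular}, by which we mean $r^{\ell+1}$ times a smooth function of $\eta$ and $r^2$. We also define
\begin{equation}
W\equiv\A Z\,,\qquad P\equiv(\A+K)Z=W+KZ\,.
\end{equation}
In the normalization of \cite{FMM}, the radiative modes are $h^{\mathbf E}=\lambda\lambda_2\mu_T/(2a^2)$ and $h^{\mathbf B}=\lambda\lambda_2\hat\mu_T/(2a^2)$. Using $\pa_r=\dd+\pa_\eta$, this gives
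\begin{equation}
h^{\mathbf E}=\frac{\lambda}{2a^2}\left[\frac WS+\frac{C}{S^2}(\dd Z+Z')+\frac{\lambda Z}{2S^3}\right],\qquad
h^{\mathbf B}=\frac{\lambda}{2a^2}\left[\frac{\dd\hat Z+\hat Z'}{S}+\frac{C\hat Z}{S^2}\right].
\label{eq:hEB}
\end{equation}
The tensor equation in \eqref{eq:SVT} is equivalent to
\begin{equation}
(a^2Z')'=a^2(\A+K)Z
\label{eq:wave}
\end{equation}
together with the same equation for $\hat Z$.

Consider now the two local combinations
\begin{equation}
\chi\equiv N-2\nu-\lambda\mu-2S\,\pa_w\!\left[S(u-\pa_w\mu)\right],\qquad\hat\chi\equiv\hat u-\pa_w\hat\mu\,.
\label{eq:chi}
\end{equation}
They depend only on $f_{ij}$, and they vanish when $f_{ij}$ is pure trace or a Lie derivative of $\bar\gamma_{ij}$. Hence they are gauge invariant and depend only on the tensor modes \cite{CCF}. Appendix~\ref{app:SVT} shows, without using the field equations, that
\begin{equation}
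(\A+K)\A Z=\Xi\equiv\frac{\lambda_2}{2S}\,\chi\,,\qquad(\A+K)\hat Z=\hat\Xi\equiv-\lambda_2S\hat\chi\,.
\label{eq:master}
\end{equation}
These two relations replace the nested projectors of \cite{FMM} and extend them to $K\neq0$. They cannot yet be used on one cone, because both $\pa_w$ and $\A$ differentiate across it. We remove the first obstacle in Sect.~\ref{sec:einstein} and the second in Sect.~\ref{sec:EB}.

\subsection{Gauge invariant data on the light-cone}

With $s\equiv-S^2(av+\dd\mu)$, we define the \emph{cone data} as the values on $\Cone$ of
\begin{align}
X&\equiv a^2L-2\,\dd s\,,\qquad\qquad\varphi_c\equiv2\nu+\lambda\mu-2\Theta J-\frac{2C}{S}s\,,\nonumber\\
\kappa_c&\equiv-\dd(aM)-\frac14\dd(a^2L)-\frac{a^2}{2}(\pa_w+\Hc)L-\frac12\dd^2s+\Hc\,\dd s-\dd^2J+2\,\dd(\Hc J)\,,\nonumber\\
\epsilon_c&\equiv4\pi Ga^2\left[\delta\rho-\delta p+(\rho-p)'J\right],\qquad\hat X\equiv-a\hat v-\dd\hat\mu\,,\qquad\hat J\,.
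\label{eq:data}
\end{align}
All six are gauge invariant (Appendix~\ref{app:GT}). The quantities $X$ and $\hat X$ encode the shear of the cone, $\varphi_c$ the area of its sections, and $\kappa_c$ the affine parametrization of its generators. The only derivative across the cone is $\pa_wL$, and it is absent in any gauge where the surfaces of constant $w$ are null. In particular, in the GLC gauge,
\begin{gather}
X=2\,\dd(S^2\dd\mu)\,,\qquad\varphi_c=2\nu+\lambda\mu+2CS\,\dd\mu-2\Theta J\,,\qquad\hat X=-\dd\hat\mu\,,\nonumber\\
\kappa_c=\frac12\dd N+\frac14\dd X-\frac12\Hc X-\dd^2J+2\,\dd(\Hc J)\,.
\label{eq:dataGLC}
\end{gather}
If the matter is dust comoving with the GLC observers, we also have $J=\hat J=0$.

\section{Einstein equations along the light-cone}
\label{sec:einstein}

Our first task is to obtain $\chi$ and $\hat\chi$ on $\Cone$ from the cone data. Since all these quantities are gauge invariant, we may derive the relations among them in the RW gauge, where $\mu=\hat\mu=u=v=0$.

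\subsection{Electric sector}

In this gauge, the trace-free angular Einstein equation gives $f_{\eta\eta}=f_{rr}$. We can therefore write
\begin{equation}
f_{\eta\eta}=f_{rr}=\varphi+\chi\,,\qquad f_{\eta r}=\varsigma\,,\qquad f_{ab}=\varphi S^2\bar q_{ab}\,,\qquad J=j\,,
\label{eq:RW}
\end{equation}
where $\chi$ agrees with Eq.~\eqref{eq:chi}. The two null components of $f_{\mu\nu}$ are
\begin{equation}
X=2(\varphi+\chi-\varsigma)\,,\qquad\bar X\equiv2(\varphi+\chi+\varsigma)\,.
\label{eq:XX}
\end{equation}
The first is one of the data, whereas $j$, $\varphi$ and $\bar X$ are unknown. Let $\M\equiv\db\varphi-\frac12\Theta\bar X$. In Appendix~\ref{app:TE} we show that the Einstein equations imply the triangular system
\begin{align}
R^{-2}\dd\!\left[R^2(\dd j-\bar\Theta j)\right]&=-\kappa_c-\frac12\dd\varphi_c\,,\qquad\qquad\varphi=\varphi_c+2\Theta j\,,\label{eq:T1}\\
R^{-2}\dd(R^2\M)&=-\bar\Theta\,\dd\varphi+\frac{\lambda_2}{S^2}\varphi+\frac12(\bar\Theta^2-\varpi)X+(4\Theta\varpi-2\varpi')j-2\epsilon_c\,,\label{eq:T2}\\
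\dd\bar X-\bar\Theta\bar X&=2\M-8\varpi j\,.\label{eq:T3}
\end{align}

For any solution, $j$, $\varphi$, $\chi$ and $\varsigma$ are $r^\ell$ times smooth functions (Appendix~\ref{app:SVT}). Since $\ell\ge2$, the combinations $R^2(\dd j-\bar\Theta j)$, $aj/S$, $R^2\M$ and $a\bar X/S$ all vanish at the vertex. Noting that $\dd F-\bar\Theta F=(S/a)\,\dd(aF/S)$ for any $F$, we can integrate the system with no free constants:
\begin{align}
j&=-\frac Sa\int_0^r\frac{dr_1}{aS^3}\int_0^{r_1}dr_2\,R^2\left(\kappa_c+\frac12\dd\varphi_c\right),\qquad\qquad\varphi=\varphi_c+2\Theta j\,,\label{eq:j}\\
\M&=\frac1{R^2}\int_0^rdr_1\,R^2\left[-\bar\Theta\,\dd\varphi+\frac{\lambda_2}{S^2}\varphi+\frac12(\bar\Theta^2-\varpi)X+(4\Theta\varpi-2\varpi')j-2\epsilon_c\right],\label{eq:M}\\
\chi&=\frac X4-\varphi+\frac{S}{2a}\int_0^rdr_1\,\frac aS\left(\M-4\varpi j\right).\label{eq:chicone}
\end{align}
We never divide by $\Theta$ or by $\varpi$. These formulas thus hold across the maximum of the area distance, where Bondi coordinates break down, and also in de Sitter space.

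\subsection{Magnetic sector}

Let $A,B\in\{\eta,r\}$. In the RW gauge $f_{Aa}=S^2\widetilde D_a\beta_A$, with $\beta_r=\hat\chi$ and $\beta_r-\beta_\eta=\hat X$. For $\Pi\equiv a^2S^4(\beta_r'-\pa_r\beta_\eta)$, Appendix~\ref{app:TE} gives
\begin{equation}
\dd\Pi=R^2(\lambda_2\hat X-4\varpi\hat J)\,,\qquad\frac2R\,\dd(R\hat\chi)=\dd\hat X-2\Hc\hat X-\frac{\Pi}{a^2S^4}\,.
\label{eq:TB}
\end{equation}
Since $\beta_A$ is $r^{\ell-1}$ times a smooth function, both $\Pi$ and $R\hat\chi$ vanish at the vertex. Hence
\begin{equation}
\Pi=\int_0^rdr_1\,R^2(\lambda_2\hat X-4\varpi\hat J)\,,\qquad
\hat\chi=\frac1{2R}\int_0^rdr_1\,R\left(\dd\hat X-2\Hc\hat X-\frac{\Pi}{a^2S^4}\right).
\label{eq:chihatcone}
\end{equation}
The sources $\Xi$ and $\hat\Xi$ of Eqs.~\eqref{eq:master} are now known on $\Cone$.

\section{{\it E} and {\it B} modes from a single light-cone}
\label{sec:EB}

\subsection{Inverse Laplacians along the line of sight}

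For $\sigma\in\{0,K\}$, let $y_\sigma(r)=r^{\ell+1}[1+O(r^2)]$ be the regular solution of $(\A+\sigma)y_\sigma=0$. It is positive for $0<r\le r_*$, because $\lambda/S^2-\sigma>0$. On the cone we introduce the ordinary differential operator $\mathcal L_\sigma$ and its Volterra inverse,
\begin{equation}
\mathcal L_\sigma\equiv\dd^2-\frac\lambda{S^2}+\sigma\,,\qquad
\G_\sigma[g]\equiv y_\sigma\int_0^r\frac{dr_1}{y_\sigma^2}\int_0^{r_1}dr_2\,y_\sigma\,g\,.
\end{equation}
If $g=O(r^\ell)$, the integrals converge and $\G_\sigma[g]=O(r^{\ell+2})$. The solutions of $\mathcal L_\sigma F=g$ that are bounded at the vertex are then $\G_\sigma[g]+c\,y_\sigma$. For $K=0$ we simply have $y_\sigma=r^{\ell+1}$ and
\begin{equation}
\G_0[g]=\frac1{2\ell+1}\int_0^rdr_1\left(\frac{r^{\ell+1}}{r_1^\ell}-\frac{r_1^{\ell+1}}{r^\ell}\right)g(r_1)\,.
\end{equation}

The key observation is that, for a wave, one inversion of $\A+\sigma$ on a slice can be traded for two inversions of $\mathcal L_\sigma$ on the cone. Let $b(\eta)$ be nowhere zero, and let $F$ be a regular solution of
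\begin{equation}
(b^2F')'=b^2g\,,\qquad g\equiv(\A+\sigma)F\,.
\label{eq:bwave}
\end{equation}
From $\dd^2=\pa_r^2-\pa_\eta^2-2\,\dd\,\pa_\eta$ and $\dd b=-b'$, we find
\begin{equation}
\mathcal L_\sigma F=g-F''-2\,\dd F'=2\frac{b'}{b}F'-2\,\dd F'=-\frac2b\,\dd(bF')\,.
\label{eq:ladder1}
\end{equation}
The momentum $b^2F'$ satisfies $[b^{-2}(b^2F')']'=g'=b^{-2}(\A+\sigma)(b^2F')$, which is Eq.~\eqref{eq:bwave} with $b\to1/b$. Applying Eq.~\eqref{eq:ladder1} to it gives $\mathcal L_\sigma(b^2F')=-2b\,\dd(bg)$. Both right-hand sides are $O(r^\ell)$, so on $\Cone$
\begin{equation}
b^2F'=-2\,\G_\sigma\!\left[b\,\dd(bg)\right]+c\,y_\sigma\,,\qquad F=-2\,\G_\sigma\!\left[b^{-1}\dd(bF')\right]+\tilde c\,y_\sigma\,.
\label{eq:ladder}
\end{equation}
The constants $c$ and $\tilde c$ are the limits of $b^2F'/r^{\ell+1}$ and $F/r^{\ell+1}$ at the vertex.

\subsection{Tensor perturbations}

Both $W$ and $\hat Z$ are regular solutions of Eq.~\eqref{eq:wave}. They therefore obey Eq.~\eqref{eq:bwave} with $b=a$ and $\sigma=K$, and with $g=\Xi$ and $g=\hat\Xi$ respectively.

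To go from $W$ to $Z$ we need the case $\sigma=0$. For this we take a nowhere vanishing solution of
\begin{equation}
b''=\left(\frac{a''}{a}+K\right)b\,.
\end{equation}
For $K=0$ we choose $b=a$. In general we can choose $b=b_1+ib_2$, where $b_1$ and $b_2$ are independent real solutions and hence have no common zero. Eq.~\eqref{eq:wave} reads $(aZ)''=(a''/a+K+\A)(aZ)$. Then $F\equiv aZ/b$ satisfies
\begin{equation}
(b^2F')'=b\,(aZ)''-b''aZ=b^2\A F\,,\qquad\A F=\frac ab\,W\,.
\end{equation}
Three applications of Eq.~\eqref{eq:ladder} now give the main formulas of this work. For the electric mode,
\begin{align}
a^2W'&=-2\,\G_K\!\left[a\,\dd(a\Xi)\right]+c_1y_K\,,&W&=-2\,\G_K\!\left[a^{-1}\dd(aW')\right]+c_2y_K\,,\nonumber\\
b^2F'&=-2\,\G_0\!\left[b\,\dd(aW)\right]+c_3y_0\,,&F&=-2\,\G_0\!\left[b^{-1}\dd(bF')\right]+c_4y_0\,,
\label{eq:mainE}
\end{align}
with $Z=(b/a)F$ and $Z'=(b/a)F'+(b/a)'F$. For the magnetic mode,
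\begin{equation}
a^2\hat Z'=-2\,\G_K\!\left[a\,\dd(a\hat\Xi)\right]+\hat c_1y_K\,,\qquad\hat Z=-2\,\G_K\!\left[a^{-1}\dd(a\hat Z')\right]+\hat c_2y_K\,.
\label{eq:mainB}
\end{equation}
Each step uses only functions already known on $\Cone$. We have thus proved the following statement.

\medskip\noindent\textbf{Result 1.} \emph{For every solution and every multipole with $\ell\ge2$, the modes $h^{\mathbf E}$ and $h^{\mathbf B}$ on $\Cone$ are given by Eqs.~\eqref{eq:hEB}, \eqref{eq:mainE} and \eqref{eq:mainB}, for suitable constants $c_1,\dots,c_4,\hat c_1,\hat c_2$. The sources $\Xi=\lambda_2\chi/(2S)$ and $\hat\Xi=-\lambda_2S\hat\chi$ follow from the cone data through Eqs.~\eqref{eq:j}-\eqref{eq:chicone} and \eqref{eq:chihatcone}. Apart from the constants, the value at distance $r$ involves only the data between the observer and $r$.}

\subsection{Irrotational flows and the curvature perturbation}

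Without vector modes the procedure is shorter. The scalar modes do not contribute to $\varsigma$ or to $\Pi$, and Appendix~\ref{app:SVT} gives
\begin{equation}
\lambda_2\varsigma=2\,\pa_r(SW')\,,\qquad\Pi=a^2S\hat Z'\,.
\end{equation}
Moreover, Eqs.~\eqref{eq:wave} and \eqref{eq:master} imply $\lambda_2\chi=2S(W''+2\Hc W')$. When we subtract this from the first relation, $W''$ cancels:
\begin{equation}
\dd(a^2SW')=\frac{\lambda_2}{2}a^2(\varsigma-\chi)=\frac{\lambda_2}{2}a^2\left(\varphi-\frac X2\right),
\end{equation}
where we used Eq.~\eqref{eq:XX}. It follows that
\begin{equation}
a^2W'=\frac{\lambda_2}{2S}\int_0^rdr_1\,a^2\left(\varphi-\frac X2\right),\qquad a^2\hat Z'=\frac{\lambda_2}{S}\int_0^rdr_1\,R^2\hat X\,.
\label{eq:irrot}
\end{equation}
The integrals \eqref{eq:M} and \eqref{eq:chicone} are no longer needed, and neither are $\delta\rho$ and $\delta p$.

For the curvature perturbation, consider the combination $\varphi+2\Hc j=\varphi_c+2Cj/S$. Its scalar part is $-2\Psi+2\Hc J_S=-2\mathcal R$. By Eqs.~\eqref{eq:phi3} and \eqref{eq:RWtensor}, its tensor part is $(\lambda P/S+2C\pa_rP)/\lambda_2$. Therefore
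\begin{equation}
\mathcal R=-\frac{\varphi_c}{2}-\frac CS\,j+\frac1{\lambda_2}\left[\frac{\lambda P}{2S}+C\,(\dd P+P')\right],\qquad P=W+KZ\,.
\label{eq:R}
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For irrotational solutions, Eqs.~\eqref{eq:irrot} replace the first equation in each of \eqref{eq:mainE} and \eqref{eq:mainB}, and so fix $c_1$ and $\hat c_1$. The modes $h^{\mathbf E}$ and $h^{\mathbf B}$ and the curvature perturbation \eqref{eq:R} then follow on $\Cone$ from $X$, $\varphi_c$, $\kappa_c$ and $\hat X$ alone, up to the constants $c_2,c_3,c_4,\hat c_2$. For $K=0$, only $c_2$ enters $\mathcal R$.}

\medskip
For example, take irrotational dust with a cosmological constant in the comoving GLC gauge. By Eqs.~\eqref{eq:dataGLC}, $\mathcal R$ and $h^{\mathbf E}$ then require only $N$, $\nu$ and $\mu$ on the observed cone, while $h^{\mathbf B}$ requires only $\hat\mu$.

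\section{The integration constants and the causal past}
\label{sec:sharp}

One may suspect that the constants are an artifact of using a single cone. We now show that they are not. Let $\mathcal N$ be the space of pairs $(Z,\hat Z)$ of regular solutions of Eq.~\eqref{eq:wave} with
\begin{equation}
(\A+K)\A Z=0\,,\qquad(\A+K)\hat Z=0\,.
\label{eq:kernel}
\end{equation}
At fixed time, the regular solutions of these two equations form $\A$-invariant spaces of dimension two and one. On these spaces Eq.~\eqref{eq:wave} is a second-order ordinary differential equation in time, so $\dim\mathcal N=4+2$. The six constants of Result~1 are its initial data at $\eta_o$.

On $\mathcal N$, the functions $a^2W'$ and $a^2\hat Z'$ are static and equal to $c_1y_K$ and $\hat c_1y_K$. The subspace $\mathcal N_0$ defined by $W'=\hat Z'=0$ therefore has dimension $3+1$.

\subsection{What the cone determines}

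Suppose that two solutions have the same cone data. For their difference, $\Xi=\hat\Xi=0$ on $\Cone$ by Sect.~\ref{sec:einstein}. Since $\Xi$ is a regular solution of Eq.~\eqref{eq:wave}, the field $\phi\equiv\Xi\,Y_{\ell m}/S$ is smooth and obeys $\phi''+2\Hc\phi'=\Delta\phi$.

Let $E(\eta)$ be the integral of $|\phi'|^2+|\nabla\phi|^2$ over the ball $r\le\eta_o-\eta$. The flux through $\Cone$ contains only tangential derivatives of $\phi$, so it vanishes. Hence $|E'|\le4\max|\Hc|\,E$. As $E(\eta_o)=0$, we conclude that $\Xi=0$ in $\Past$, and the same argument applies to $\hat\Xi$.

By Eqs.~\eqref{eq:master}, the two tensor fields then differ by an element of $\mathcal N$ in the whole of $\Past$. If both solutions are irrotational, Eqs.~\eqref{eq:irrot} show that this element lies in $\mathcal N_0$.

\subsection{What the causal past cannot determine}

For the converse we specify the matter model. We assume $\varpi>0$ and
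\begin{equation}
\delta p+p'J_S=c_s^2\,(\delta\rho+\rho'J_S)\,,
\label{eq:closure}
\end{equation}
where $c_s^2(\eta)$ is smooth and either $0<c_s^2\le1$ or $c_s^2\equiv0$. We consider two cases. The first is a barotropic fluid, $p'=c_s^2\rho'$, with vector modes allowed. The second is irrotational matter with any such $c_s^2$, which includes the canonical scalar field ($c_s^2=1$). In both cases Eqs.~\eqref{eq:SVT} reduce to
\begin{equation}
\Psi''+3\Hc\Psi'+(2\Hc'+\Hc^2-K)\Psi-\frac{p'}{\rho+p}(\Psi'+\Hc\Psi)=c_s^2(\Delta+3K)\Psi\,,
\label{eq:bardeen}
\end{equation}
whose propagation speed does not exceed that of light.

Take an electric element $Z$ of $\mathcal N$, or of $\mathcal N_0$ in the irrotational case. It defines a smooth tensor solution on a ball slightly larger than $r\le r_*$, for all $\eta_*\le\eta\le\eta_o$. This solution has $\chi=0$ and $\varsigma=\varsigma_T\equiv2\pa_r(SW')/\lambda_2$, where $a^2\varsigma_T$ is regular and static. We cancel it in three steps.

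\begin{enumerate}
\item Solve the radial equation $\A\Omega=\varsigma_T$ with $a^2\Omega$ regular and static. The vector mode \eqref{eq:vector} built from $\Omega$ solves Eqs.~\eqref{eq:SVT} and has $\chi=0$ and $\varsigma=-\varsigma_T$. On $\mathcal N_0$ we have $\varsigma_T=0$ and take $\Omega=0$.

\item The sum of the tensor and vector modes has $\chi=\varsigma=0$. Its RW form \eqref{eq:RW} is therefore a purely scalar perturbation in the Poisson gauge, with $\Psi=-\varphi/2$. This perturbation solves the Einstein equations, being a gauge transform of a solution. It also satisfies Eq.~\eqref{eq:closure}. Indeed, in the barotropic case $\delta p-c_s^2\delta\rho$ is gauge invariant and vanishes for tensor and vector modes. In the irrotational case the same is true of $\delta\rho+\rho'J$ and $\delta p+p'J$ for the tensor mode. Hence $\Psi$ solves Eq.~\eqref{eq:bardeen}.

\item At $\eta=\eta_*$, multiply $Z$, $Z'$, $\Omega$, $\Psi$ and $\Psi'$ by a smooth radial cut-off that equals one on a neighborhood of $r\le r_*$. Evolve the three sectors with Eqs.~\eqref{eq:SVT} and \eqref{eq:bardeen}. By finite propagation speed, we obtain global solutions of compact spatial support that agree with the previous ones near $\Past$. There the combination ``tensor plus vector minus scalar'' is pure gauge in the metric, and also in the matter variables since $\varpi>0$. Its generator is smooth (Appendix~\ref{app:SVT}). We cut this generator off and subtract the corresponding gauge transformation, which does not change $h_{ij}$.
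\end{enumerate}

The outcome is a solution that vanishes identically in $\Past$, although its tensor part there is the given $Z$. Its SVT parts have compact spatial support, so they are the standard ones, with no freedom in the boundary conditions.

The magnetic case is simpler. Here $\hat Z=z(\eta)y_K$ with $(a^2z')'=0$. In the RW gauge the only non-zero component is $\beta_\eta=-\hat\mu_T'\propto a^{-2}$. This is a vector mode, and it vanishes on $\mathcal N_0$. We subtract it and repeat step 3.

It remains to check that different elements of $\mathcal N$ give different $h^{\mathbf E}$ or $h^{\mathbf B}$ on $\Cone$. For $\hat Z=z\,y_K$, the mode $h^{\mathbf B}$ is $z(\eta)$ times a factor that is non-zero for small $r>0$. It thus vanishes on $\Cone$ only if $z\equiv0$. For $Z=z_0(\eta)r^{\ell+1}+z_1(\eta)r^{\ell+3}+\dots$, Eqs.~\eqref{eq:hEB} and \eqref{eq:wave} give
\begin{gather}
\lambda_2\mu_T=\alpha_0z_0\,r^{\ell-2}+(\alpha_1z_1+k_1z_0)\,r^\ell+O(r^{\ell+2})\,,\nonumber\\
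z_0''+2\Hc z_0'=(4\ell+6)z_1+k_2z_0\,.
\end{gather}
Here $\alpha_0=(\ell+1)(\ell+2)/2$ and $\alpha_1=(\ell+2)(\ell+9)/2$, while $k_1$ and $k_2$ are constant multiples of $K$. Suppose that $\mu_T=0$ on $\Cone$, set $\eta=\eta_o-r$, and expand in $r$. The first two orders give $z_0=z_0'=0$ at $\eta_o$. The next two give $[(2\ell+3)\alpha_0+\alpha_1]z_1=0$ and $[(2\ell+3)\alpha_0/3+\alpha_1]z_1'=0$ at $\eta_o$. All the initial data vanish, and so $Z=0$.

\medskip\noindent\textbf{Result 3.} \emph{For each multipole with $\ell\ge2$, the cone data determine $h_{ij}$ throughout $\Past$ modulo $\mathcal N$, or modulo $\mathcal N_0$ for irrotational solutions. For the matter models above, every element of $\mathcal N$ (respectively $\mathcal N_0$) is the tensor part in $\Past$ of a solution (respectively an irrotational solution) that vanishes identically in $\Past$. Hence the metric and matter perturbations in all of $\Past$ leave exactly four free parameters in $h^{\mathbf E}$ and two in $h^{\mathbf B}$ on $\Cone$. For irrotational matter they leave exactly three and one.}

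\medskip
The corresponding ambiguity of $\mathcal R$ follows from Eq.~\eqref{eq:R} with $\varphi_c=j=0$. For $K=0$ we have $P=c_2r^{\ell+1}$ on $\mathcal N_0$, so that
\begin{equation}
\mathcal R\to\mathcal R+c_2\,\frac{\ell+1}{2(\ell-1)}\,r^\ell\,.
\end{equation}
This is a static harmonic function, and by Result~3 it cannot be removed. For $K\ne0$ we have instead $P=z(\eta)y_0$, where $z$ is any solution of $(a^2z')'=Ka^2z$, and two parameters remain.

Finally, no result of this kind holds without dynamical input. For an \emph{arbitrary} function $z(\eta)$, the potential $\hat Z=z\,y_K$, cut off beyond $r_*$, gives $\hat\chi=0$ in $\Past$. There $2h_{ij}$ is the Lie derivative of $\bar\gamma_{ij}$ along a spatial vector $\xi^i$. Adding $f_{\eta i}=\xi_i'$ makes the perturbation pure gauge in $\Past$ without changing its TT part. Thus the purely kinematic formulas of \cite{FMM} depend on the exterior of the cone through free functions of time. It is the field equations that reduce these functions to finitely many constants.

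\section{Summary and Conclusions}
\label{sec:SC}

We have expressed the $E$- and $B$-modes of the tensor perturbations, and the comoving curvature perturbation of irrotational matter, in terms of gauge invariant data on a single past light-cone. The inverse spatial Laplacians of \cite{FMM,FL} are replaced by explicit integrals along the line of sight, and the spatial curvature is arbitrary. Two facts make this possible. First, the Einstein equations yield the purely tensorial variables $\chi$ and $\hat\chi$ through a triangular system of transport equations. Second, the Laplacian of a wave can be inverted along the cone by means of Eq.~\eqref{eq:ladder}.

The reconstruction leaves six constants per multipole, or four for irrotational matter, and this number is optimal. The constants describe tensor fields that scalar and vector modes can cancel exactly within the causal past, up to a gauge transformation. They can be fixed only with information from outside the cone, such as boundary conditions or a statistical prior.

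Our analysis is linear, covers the multipoles $\ell\ge2$, and neglects anisotropic stress, which would source Eq.~\eqref{eq:wave}. It also treats the cone data as exactly known. The sensitivity of the inversion to noise and its extension to the second-order theory of \cite{Bechaz} are not addressed here.

\appendix

\section{Gauge transformations}
\label{app:GT}

Let us add to the perturbations the Lie derivative of the background along a vector with components $\xi^\eta$, $\xi^r$ and $\xi^a=\bar q^{ab}(D_b\xi^E+\widetilde D_b\xi^B)$. With $\xi^w\equiv\xi^\eta+\xi^r$, the changes are
\begin{align}
\delta(a^2L)&=2\,\dd\xi^w\,,&\delta(aM)&=-\dd\xi^r-\pa_w\xi^w-2\Hc\xi^\eta\,,\nonumber\\
\delta N&=2\pa_r\xi^r+2\Hc\xi^\eta\,,&\delta(2\nu)&=\frac{2C}S\xi^w-2\Theta\xi^\eta-\lambda\xi^E\,,\nonumber\\
\delta(av)&=-\frac{\xi^w}{S^2}-\dd\xi^E\,,&\delta u&=\frac{\xi^r}{S^2}+\pa_r\xi^E\,,\qquad\delta\mu=\xi^E\,,\nonumber\\
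\delta(a\hat v)&=-\dd\xi^B\,,&\delta\hat u&=\pa_r\xi^B\,,\qquad\qquad\ \ \delta\hat\mu=\xi^B\,,\nonumber\\
\delta J&=-\xi^\eta\,,&\delta\hat J&=0\,.
\label{eq:GT}
\end{align}
The density and pressure perturbations change by $\rho'\xi^\eta$ and $p'\xi^\eta$. It follows that $\delta s=\xi^w$, and the invariance of $X$, $\varphi_c$, $\epsilon_c$, $\hat X$, $\chi$ and $\hat\chi$ is then immediate. The first three terms of $\kappa_c$ change by
\begin{equation}
\frac12\dd^2\xi^w-\Hc\,\dd\xi^w-\dd^2\xi^\eta+2\,\dd(\Hc\xi^\eta)\,,
\end{equation}
which is canceled by the change of the last four. These computations are local in $r>0$, so they also cover transformations that are singular at the observer.

The RW gauge is reached by subtracting the transformation with
\begin{equation}
\xi^E=\mu\,,\qquad\xi^B=\hat\mu\,,\qquad\xi^r=S^2(u-\pa_r\mu)\,,\qquad\xi^\eta=S^2(\mu'-u-av)\,.
\label{eq:xiRW}
\end{equation}
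Using $f_{rr}=N$ and $f_{\eta r}=N+aM$, we obtain the RW variables in a general gauge:
\begin{gather}
\varphi=2\nu+\lambda\mu-\frac{2C}S\xi^r-2\Hc\xi^\eta\,,\qquad\varphi+\chi=N-2\pa_r\xi^r-2\Hc\xi^\eta\,,\qquad j=J+\xi^\eta\,,\nonumber\\
\varsigma=f_{\eta r}-\pa_\eta\xi^r+\pa_r\xi^\eta\,,\qquad\beta_r=\hat u-\pa_r\hat\mu\,,\qquad\beta_\eta=\hat u+a\hat v-\hat\mu'\,.
\label{eq:RWgeneral}
\end{gather}

\section{Derivation of the transport equations}
\label{app:TE}

Let $\nabla_A$ and $\Box$ refer to the two-dimensional metric $g_{AB}=a^2\,\mathrm{diag}(-1,1)$, and let $p_{AB}\equiv a^2f_{AB}$. We need the following RW gauge equations for a spherically symmetric background with area radius $R$ and perfect-fluid matter \cite{GS,GMG}. In the electric sector they are the trace-free angular component, the mixed component and the trace over the $(\eta,r)$ plane:
\begin{gather}
p^A{}_A=0\,,\qquad\nabla^Bp_{AB}-\nabla_A\varphi=16\pi G(\rho+p)\,aj\,\uu_A\,,\label{eq:GS1}\\
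\Box\varphi+\frac{2}{R^2}\nabla^AR^2\,\nabla_A\varphi-\frac{\lambda_2}{R^2}\varphi-\frac1{R^2}\nabla_A\!\left(p^{AB}\nabla_BR^2\right)=8\pi G(\delta p-\delta\rho)\,.\label{eq:GS2}
\end{gather}
In the magnetic sector they are
\begin{equation}
-\frac1{R^2}\nabla^B\!\left[R^4(\pa_B\beta_A-\pa_A\beta_B)\right]+\lambda_2\beta_A=16\pi G(\rho+p)\,a\hat J\,\uu_A\,,\qquad\nabla^A(R^2\beta_A)=0\,.
\label{eq:GS3}
\end{equation}
Here $\uu_A=(-a,0)$ is the background velocity. We also use the background identities
\begin{equation}
\dd\Theta=\db\bar\Theta=\Hc'-\frac1{S^2}=-\Theta\bar\Theta-\varpi\,,\qquad4\pi Ga^2(\rho-p)'=-\varpi'-4\Hc\varpi\,.
\label{eq:bg}
\end{equation}

\paragraph{Electric sector.}
Raising indices with the flat two-dimensional metric, whose inverse is $\frac12(\dd^A\db^B+\db^A\dd^B)$, a traceless $f_{AB}$ becomes $f^{AB}=\frac14(\bar X\dd^A\dd^B+X\db^A\db^B)$. Moreover $\nabla^Bp_{AB}=a^{-2}\pa^B(a^2f_{AB})$. Contracting the second of Eqs.~\eqref{eq:GS1} with $\dd^A$ and with $\db^A$ gives
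\begin{align}
\frac12\db X+\Hc X-\dd\varphi&=4\varpi j\,,\label{eq:a1}\\
\frac12\dd\bar X-\Hc\bar X-\db\varphi&=-4\varpi j\,.\label{eq:a2}
\end{align}
Inserting $\db\varphi=\M+\frac12\Theta\bar X$ in Eq.~\eqref{eq:a2} yields Eq.~\eqref{eq:T3}.

In the RW gauge we have $s=0$, $a^2L=X$ and $aM=\varsigma-\varphi-\chi=-X/2$. The definitions \eqref{eq:data} then give $\varphi_c=\varphi-2\Theta j$ and
\begin{equation}
\kappa_c=-\frac14\db X-\frac12\Hc X-\dd^2j+2\,\dd(\Hc j)\,.
\end{equation}
Eliminating $\db X$ with Eq.~\eqref{eq:a1}, we find
\begin{equation}
\kappa_c+\frac12\dd\varphi_c=-\dd^2j-\dd\!\left[(\Theta-2\Hc)j\right]-2\varpi j\,.
\end{equation}
On the other hand, by Eqs.~\eqref{eq:bg},
\begin{equation}
R^{-2}\dd\!\left[R^2(\dd j-\bar\Theta j)\right]=\dd^2j+\dd\!\left[(2\Theta-\bar\Theta)j\right]+2\varpi j\,.
\end{equation}
Since $2\Theta-\bar\Theta=\Theta-2\Hc$, this proves Eq.~\eqref{eq:T1}.

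Next we multiply Eq.~\eqref{eq:GS2} by $a^2$. We use $a^2\Box=\dd\db$ and
\begin{equation}
a^2\nabla_A(p^{AB}\nabla_BR^2)=\frac12\dd(R^2\Theta\bar X)+\frac12\db(R^2\bar\Theta X)\,,
\end{equation}
to obtain
\begin{equation}
R^{-2}\dd(R^2\M)+2\bar\Theta\,\dd\varphi-\frac{\lambda_2}{S^2}\varphi-\frac{1}{2R^2}\db(R^2\bar\Theta X)=8\pi Ga^2(\delta p-\delta\rho)\,.
\end{equation}
By Eqs.~\eqref{eq:bg} and \eqref{eq:a1},
\begin{align}
\frac1{2R^2}\db(R^2\bar\Theta X)&=\bar\Theta\,(\dd\varphi+4\varpi j)+\frac12(\bar\Theta^2-\varpi)X\,,\nonumber\\
8\pi Ga^2(\delta p-\delta\rho)&=-2\epsilon_c-2(\varpi'+4\Hc\varpi)j\,.
\end{align}
Substituting these and using $\bar\Theta-2\Hc=\Theta$ gives Eq.~\eqref{eq:T2}.

\paragraph{Magnetic sector.}
The components of the first of Eqs.~\eqref{eq:GS3} are
\begin{equation}
\frac{\Pi'}{R^2}+\lambda_2\beta_r=0\,,\qquad\frac{\pa_r\Pi}{R^2}+\lambda_2\beta_\eta=-4\varpi\hat J\,.
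\end{equation}
Their difference is the first of Eqs.~\eqref{eq:TB}. With $\beta_r=\hat\chi$ and $\beta_\eta=\hat\chi-\hat X$, the second of Eqs.~\eqref{eq:GS3} and the definition of $\Pi$ become
\begin{equation}
\dd(R^2\hat\chi)=-(R^2\hat X)'\,,\qquad\frac{\Pi}{a^2S^4}=-\dd\hat\chi+\dd\hat X+\hat X'\,.
\end{equation}
Eliminating $\hat X'$ gives the second of Eqs.~\eqref{eq:TB}.

\section{Multipoles of the SVT modes}
\label{app:SVT}

\paragraph{Tensor modes.}
We drop the subscript $T$ in this paragraph. The TT conditions on $f_{ij}$ are
\begin{gather}
N+4\nu=0\,,\qquad\pa_r(S^3N)=\lambda S^3u\,,\nonumber\\
\pa_r(S^4u)=S^2(\lambda_2\mu-2\nu)\,,\qquad\pa_r(S^4\hat u)=\lambda_2S^2\hat\mu\,.
\end{gather}
With $N=\lambda Z/S^3$ and $\hat u=\hat Z/S^3$, their general solution is
\begin{equation}
\nu=-\frac{\lambda Z}{4S^3}\,,\quad u=\frac{\pa_rZ}{S^3}\,,\quad\lambda_2\mu=\frac WS+\frac{C\pa_rZ}{S^2}+\frac{\lambda Z}{2S^3}\,,\quad\lambda_2\hat\mu=\frac{\pa_r(S\hat Z)}{S^2}\,,
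\label{eq:TTsol}
\end{equation}
which gives Eqs.~\eqref{eq:hEB}. Differentiating, and using $\pa_r^2Z=W+\lambda Z/S^2$, we get
\begin{equation}
\lambda_2\pa_r\mu=\frac{\pa_rW}{S}+\left(\frac KS+\frac{\lambda-4}{2S^3}\right)\pa_rZ-\frac{\lambda CZ}{2S^4}\,.
\end{equation}
The generator \eqref{eq:xiRW} therefore has $\xi^\eta=S^2\mu'$ and
\begin{equation}
\lambda_2\xi^r=-S\pa_rP+\frac{\lambda}{2S^2}\pa_r(SZ)=\lambda_2\pa_r(S^2\mu)-2\,\pa_r(SW)\,.
\label{eq:xir}
\end{equation}
For any function $F$ we have the identity
\begin{equation}
\pa_r\!\left[\frac{\pa_r(SF)}{S^2}\right]=\frac{(\A+K)F}{S}+\frac{\lambda_2F}{S^3}\,.
\label{eq:id}
\end{equation}
Eqs.~\eqref{eq:TTsol}, \eqref{eq:xir} and \eqref{eq:id} then give
\begin{equation}
\varphi_3\equiv2\nu+\lambda\mu-\frac{2C}{S}\xi^r=\frac1{\lambda_2}\left(\frac{\lambda P}{S}+2C\pa_rP\right),\qquad
N-2\pa_r\xi^r=\frac1{\lambda_2}\left[2\,\pa_r(S\pa_rP)-\frac{\lambda P}{S}\right].
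\label{eq:phi3}
\end{equation}
Their difference is $\chi=2S\A P/\lambda_2$. Similarly, Eq.~\eqref{eq:id} gives $\lambda_2\hat\chi=-(\A+K)\hat Z/S$. This proves Eqs.~\eqref{eq:master}. The remaining RW variables follow from Eqs.~\eqref{eq:RWgeneral}:
\begin{equation}
j=S^2\mu'\,,\qquad\varphi=\varphi_3-2\Hc j\,,\qquad\varsigma=\frac{2}{\lambda_2}\pa_r(SW')\,,\qquad\beta_\eta=-\hat\mu'\,,\qquad\Pi=a^2S\hat Z'\,.
\label{eq:RWtensor}
\end{equation}

To derive Eq.~\eqref{eq:wave}, we compute
\begin{equation}
(\Delta f)_{rr}=\pa_r^2N+\frac{2C}S\pa_rN-\frac{\lambda+4C^2}{S^2}N+\frac{4C}S\lambda u+\frac{8C^2}{S^2}\nu=\frac{1}{S^3}(\A+3K)(S^3N)\,,
\end{equation}
where the last step uses the TT conditions. The operator $\Delta-2K$ preserves the TT property and the parity, so it acts on $Z$ as $\A+K$. The curl maps TT tensors to TT tensors and commutes with $\Delta$, and $S^3(\mathrm{curl}\,f)_{rr}=\pm\lambda\hat Z$. The same conclusion therefore holds for $\hat Z$.

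\paragraph{Vector and scalar modes.}
An electric transverse vector has the form
\begin{equation}
B_r=\frac{\lambda\Omega}{S^2}\,,\qquad B_a=D_a\pa_r\Omega\,.
\label{eq:vector}
\end{equation}
For it, Eqs.~\eqref{eq:xiRW} and \eqref{eq:RWgeneral} give $\xi^\eta=-\pa_r\Omega$, $\chi=0$, $\varsigma=-\A\Omega$, $\varphi=2\Hc\pa_r\Omega$ and $j=J-\pa_r\Omega$. A magnetic vector mode is already in the RW gauge, with $\beta_r=0$. So is a scalar mode, with $\varphi=-2\Psi$, $j=J_S$ and $\chi=\varsigma=0$.

\paragraph{Behavior at the observer.}
In this paragraph ``even'' means a smooth function of $\eta$ and $r^2$. A scalar multipole is smooth at $r=0$ if and only if its coefficient is $r^\ell$ times an even function. The vector field $S\pa_r$ is smooth. Contracting it with smooth $f_{ij}$, $(\mathrm{curl}\,f)_{ij}$ and $B_i$ shows that $Z$, $\hat Z$ and $\Omega$ are regular. The operator $\A$ preserves regularity.

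The formulas above then show that $\varphi$, $\chi$, $\varsigma$ and $j$ are $r^\ell$ times smooth functions. They also show that the tensor contribution to $\beta_A$ is $r^{\ell-1}$ times a smooth function. The same holds for the vector contribution, since the smooth magnetic one-forms are $r^{\ell+1}\widetilde D_aY_{\ell m}\,d\theta^a$ times even functions. These are the properties used in Sect.~\ref{sec:einstein}.

Conversely, let the potentials be regular. By Eq.~\eqref{eq:xir}, the electric part of $\xi_i$ is the gradient of the smooth scalar $S^2\mu\,Y_{\ell m}$, plus $r^\ell Y_{\ell m}\,r\,dr$ times an even function. It is therefore smooth. The same form applies to the vector \eqref{eq:vector}. The component $\xi^\eta$ and the magnetic part of $\xi_i$ are smooth by the criteria just given. Finally, with the harmonics restored,
\begin{equation}
f_{ij}dx^idx^j=\mathcal L_\xi\bar\gamma+\left(\varphi_3\,\bar\gamma+\chi\,dr^2\right)Y_{\ell m}+2S^2\hat\chi\,\widetilde D_aY_{\ell m}\,dr\,d\theta^a\,.
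\end{equation}
Here $\varphi_3/r^\ell$, $\chi/r^{\ell+2}$ and $\hat\chi/r^\ell$ are even, so $f_{ij}$ is smooth. These are the properties used in Sect.~\ref{sec:sharp}.

\paragraph{Comparison with Rostworowski.}
Ref.~\cite{Rost} solves the RW equations on FLRW in terms of a master scalar $\Phi_\ell$, with metric variables that are $a^2$ times ours. Using Eq.~\eqref{eq:wave}, our tensor expressions for $\varsigma$, $\chi$ and $\varphi$ reproduce its Eqs.~(28)-(30) with $\Phi_\ell=2Z'/\lambda_2$. Those for $S^2\beta_A$ reproduce its Eqs.~(35)-(36) with $\Phi_\ell=-\hat Z'/\lambda_2$. This is an independent check of Eqs.~\eqref{eq:master} and \eqref{eq:RWtensor}.

\end{document}
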